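\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nr}{Nr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal bounds on torsion of abelian varieties over $p$-adic fields
with values in Lubin-Tate extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ozeki bounded the $p$-primary torsion of a $g$-dimensional CM abelian variety
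in certain Lubin-Tate extensions of a $p$-adic field of degree $d$.
We remove the CM assumption and find the best possible constants in the main cases.
For the cyclotomic extension the result is as follows.
Given $g$, for all but finitely many pairs $(p,d)$, the $p$-primary torsion of an
arbitrary $g$-dimensional abelian variety is either infinite or killed by $p^{gd}$
(by $2^{gd+1}$ if $p=2$).
If it is finite and $p>2g+1$, its order is at most $p^{2gd}$.
All these bounds are attained.
\end{abstract}

\section{Introduction}

Fix a prime $p$, a $p$-adic field $K$ and an abelian variety $A$ of dimension $g\ge1$ over $K$.
For a finite extension $L/K$, the group $A(L)_{\rm tor}$ is finite by Mattuck \cite{Mat},
and Clark and Xarles \cite{CX} bounded it explicitly for anisotropic reduction.
When $A$ has potential good reduction, finiteness survives in several infinite extensions.
This was proved by Imai \cite{Im} for $K(\mu_{p^\infty})$, by Kubo and Taguchi \cite{KT} for
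$K(\sqrt[p^\infty]{K})$, and by Ozeki \cite{Oz1} for many Lubin-Tate extensions.
We ask how large the $p$-primary torsion can be in a Lubin-Tate extension.

Let $k$ be a $p$-adic field with $q_k$ residue classes, $\pi$ a uniformizer of $k$,
and $k_\pi$ the corresponding Lubin-Tate extension. We put
$$
L:=Kk_\pi,\qquad d:=[Kk:\Q_p]
$$
and consider two conditions.
\begin{itemize}
\item[(i)] $q_k^{-1}\Nr_{k/\Q_p}(\pi)$ is a root of unity. We write $\mu$ for its order.
\item[(ii)] $[k:\Q_p]$ is prime to $(2g)!$.
\end{itemize}
Both hold for $(k,\pi)=(\Q_p,p)$, in which case $\mu=1$ and $L=K(\mu_{p^\infty})$.
Under (i) and (ii), Ozeki \cite[Theorem 1.1]{Oz2} proved that,
if $A$ has complex multiplication, then $A(L)[p^\infty]\subset A[p^C]$ with
\begin{equation}\label{old}
C=2g^2\cdot(2g)!\cdot\Phi(g)H(g)\cdot\mu d+12g^2-18g+10
\end{equation}
for certain explicit integers $\Phi(g)\ge6$ and $H(g)\ge48$.
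He deduced $\sharp A(L)[p^\infty]\le p^{2gC}$, and asked what happens without the CM assumption.
For $g=1$, the constant \eqref{old} is $1152\mu d+4$.

Our main result is the following. Here $\varphi$ is Euler's function
and $v_p$ is the valuation with $v_p(p)=1$.

\begin{theorem}\label{MT}
Assume {\rm (i)} and {\rm (ii)}, and assume that
\begin{equation}\label{large}
d\ge700g^3\qquad\text{or}\qquad p>9^{g+1}d.
\end{equation}
Let $A$ be a $g$-dimensional abelian variety over $K$ such that
\begin{itemize}
\item[{\rm (F)}] $A$ has potential good reduction, or $A(L(\mu_{p^\infty}))[p^\infty]$ is finite.
\end{itemize}
{\rm (1)} We have $A(L)[p^\infty]\subset A[p^C]$ with
$$
C:=\varphi(\mu)\,gd+v_p(2).
$$
{\rm (2)} If $p>2g+1$, then $\sharp A(L)[p^\infty]\le p^{(1+\varphi(\mu))gd}$.
\end{theorem}

For a given $g$, condition \eqref{large} excludes only finitely many pairs $(p,d)$.
Theorem \ref{MT:all} below gives a bound valid for every pair, which is always smaller than \eqref{old}.
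If $\mu=1$, then $L$ contains $\mu_{p^\infty}$, so (F) is necessary for any bound.
The second theorem shows that the constants cannot be lowered.

\begin{theorem}\label{MT:sharp}
Assume {\rm (i)}, and assume that $K$ contains $k$ and is unramified over $\Q_p$.
In each of the following cases there is a $g$-dimensional abelian variety $A$ over $K$,
with good ordinary reduction, which has the stated property.

\noindent
{\rm (1)} If $p^d$ is large enough in terms of $g$: the group $A(K)$ contains a point of order $p^{gd+v_p(2)}$.

\noindent
{\rm (2)} If $\mu=1$: the group $A(L)[p^\infty]$ has order $p^{2gd}$.

\noindent
{\rm (3)} If $\mu\ge3$, $g>2\varphi(\mu)$, $[K:k]$ is prime to $\mu$, and $d$ is large enough
in terms of $p$ and $g$: the group $A(L)$ contains a point of order $p^{\varphi(\mu)(g-2\varphi(\mu))d}$.

\noindent
Except in {\rm (1)} with $p=2$, the variety we construct has complex multiplication.
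\end{theorem}

Thus Theorem \ref{MT} (1) is best possible for $\mu\le2$, and for odd $p$ it is so even among CM abelian varieties.
Theorem \ref{MT} (2) is best possible for $\mu=1$.
For no $\mu$ can the coefficient $\varphi(\mu)$ of $gd$ in $C$ be replaced by a smaller number independent of $g$.
In the cyclotomic case we obtain exact maxima.

\begin{corollary}
Fix $g$. For all but finitely many pairs $(p,d)$, the following holds.
Among the finite groups $A(K(\mu_{p^\infty}))[p^\infty]$ with $[K:\Q_p]=d$ and $\dim A=g$,
the largest exponent is $p^{gd+v_p(2)}$. If $p>2g+1$, the largest order is $p^{2gd}$.
\end{corollary}

Some cases without complex multiplication have been treated before.
For good ordinary reduction, \cite[Section 3]{Oz2} gives a constant $C$ of size about $2g^2\mu d/e_k$,
where $e_k$ is the ramification index of $k$.
Ozeki and Yoshida \cite{OY1} classified $E(\Q_p(\mu_{p^\infty}))_{\rm tor}$ for elliptic curves $E/\Q_p$ with good reduction.
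In \cite{OY2} they split the torsion into ramified and unramified parts when $A$ becomes semi-stable
over a field of ramification index less than $p-1$. In particular they show
$$
A(K(\mu_{p^\infty}))_{\rm tor}\simeq A(K)_{\rm tor}\oplus\bar A^\vee(\F_{q_K})[p^\infty]
$$
if $p$ is odd, $K$ is unramified and $A$ has good reduction.
With the Weil bound, this yields Theorem \ref{MT} in that situation.
In our theorem the ramification of $K$ is arbitrary, and so is the ramification needed for semi-stable reduction.

The proof has two parts. In Section 2 we use an integral form of the Hodge-Tate decomposition
to show that the local-local part of $A[p^\infty]$ has very few points over $L$.
In Section 3 we show that torsion close to the bound forces $A$ to acquire good reduction
over a field of very small ramification, where all error terms vanish.
Theorem \ref{MT:sharp} is proved in Section 4.

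Some questions remain. We do not determine the exact optimum for $\mu\ge3$,
for the pairs excluded by \eqref{large}, or for the order when $p\le2g+1$.
The numbers in \eqref{large} are not optimized, but some pairs must be excluded:
there is an elliptic curve over $\Q_2$ with good reduction and a rational point of order $8$ \cite{OY1}.
Nor can (ii) simply be deleted. If $k$ is unramified quadratic and $\pi=-p$, then for a suitable $K$
the field $L$ contains all $p$-power torsion points of a CM elliptic curve with supersingular reduction.

\vspace{4mm}\noindent
{\bf Notation :}
A $p$-adic field is a finite extension of $\Q_p$ inside a fixed $\overline{\Q}_p$.
For $F\subset\overline{\Q}_p$, the symbols $\cO_F$, $G_F$ and $I_F$ stand for the ring of integers,
the absolute Galois group and its inertia subgroup.
When they are finite, $d_F$, $e_F$ and $f_F$ are the degree, ramification index and residue degree of $F/\Q_p$.
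We write $\mathfrak D_F$ for the different of $F/\Q_p$ and $\Gamma_F$ for the set of $\Q_p$-embeddings $F\to\overline{\Q}_p$.
The ring of integers of $\Cp$ is denoted by $\cO$.
The cyclotomic character is $\chi$, and $\chi_\pi\colon G_k\to\cO_k^\times$ is the Lubin-Tate character.
For an abelian $p$-group $M$, we define $n(M)$ and $\ell(M)$ by saying that $M$ has exponent $p^{n(M)}$ and order $p^{\ell(M)}$.
Tensor products of $\Z_p$-modules are over $\Z_p$.

\section{Evaluations of torsion for local-local $p$-divisible groups}

A $p$-divisible group or finite flat group scheme is {\it local-local} if it and its Cartier dual are connected.
For a $p$-divisible group $\cG$ over $\cO_F$ with Tate module $T$, we put $V=T[1/p]$
and $\cG(F')=(V/T)^{G_{F'}}$ for $F'\supset F$. This section is devoted to the following estimate.

\begin{theorem}\label{key}
Assume {\rm (ii)}. Let $F\supset k$ be a $p$-adic field, and let $\cG$ be a local-local
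$p$-divisible group over $\cO_F$ of height $h\le2g$. Put $N=\cG(Fk_\pi)$.

\noindent
{\rm (1)} We have $n(N)\le16g\,v_p(e_F)+\log_pe_F+44g$.

\noindent
{\rm (2)} If $e_F<p-1$, then $n(N)\le ge_k$ and $\ell(N)\le g(e_k+1)$.
If moreover $e_k=1$, then $pN=0$.
\end{theorem}

We begin with three statements on an arbitrary $p$-divisible group $\cG$ of height $h$ over $\cO_F$.
By Tate \cite{Ta}, $V\otimes\Cp$ is the direct sum of a part of weight $0$ and a part of weight $1$.
Let $\Theta$ be the projector onto the latter.
An element $y$ of the Tate module $T^\vee$ of the dual group gives an invariant form $y^*(dt/t)$ on $\cG_{\cO}$.
By transposition we get a functorial injection $\alpha\colon\Lie(\cG)\otimes_{\cO_F}\cO(1)\to T\otimes\cO$.
Its image $\mathfrak t$ is a lattice in the part of weight $1$.
We fix an integer
\begin{equation}\label{c}
c\ge v_p(\mathfrak D_F)+\frac1{p-1}.
\end{equation}

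\begin{proposition}[Fontaine]\label{Fon}
We have $p^c\Theta(T\otimes\cO)\subset\mathfrak t\subset T\otimes\cO$.
\end{proposition}

\begin{proof}
This is a form of the almost Hodge-Tate decomposition of \cite{Fo}. We recall the argument.
Put $\Omega=\Omega_{\cO_{\overline F}/\cO_F}$. By \cite[Th\'eor\`eme $1'$]{Fo}, the map $d\log$
identifies $T_p\Omega$ with $\mathfrak a(1)$, where
$\mathfrak a=\{z\in\Cp\mid v_p(z)\ge-v_p(\mathfrak D_F)-1/(p-1)\}$.
Pulling back invariant forms along torsion points therefore gives an equivariant map
$\beta\colon T\otimes\cO\to\Lie(\cG)\otimes_{\cO_F}\mathfrak a(1)$.
Pull back $dt/t$ by the Cartier pairing $\cG[p^n]\times\cG^\vee[p^n]\to\mathbb G_m$,
and separate its components along the two factors. Evaluating at points and passing to the limit, we obtain
$$
\langle x,y\rangle=\langle\alpha\beta x,y\rangle+\langle x,\alpha^\vee\beta^\vee y\rangle
\qquad(x\in T\otimes\Cp,\ y\in T^\vee\otimes\Cp),
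$$
where $\alpha^\vee,\beta^\vee$ are the maps for $\cG^\vee$.
If $x$ has weight $1$, the last term vanishes, and so $\alpha\beta x=x$.
If $x$ has weight $0$, then $\beta x=0$ by equivariance.
Hence $\Theta=\alpha\beta$, and $p^c\mathfrak a\subset\cO$ gives the result.
\end{proof}

The next lemma is an integral analogue of a weak form of Sen's theorem \cite{Sen}.

\begin{lemma}\label{alg}
Let $\mathcal A$ be the image of $\Z_p[G_F]$ in $\End(T)$. Then $p^c\Theta\in\mathcal A\otimes\cO$.
\end{lemma}

\begin{proof}
Let $G_F$ act on $\End(T)\simeq T^{\oplus h}$ by left multiplication.
For each $n$, the stable lattice $\mathcal A+p^n\End(T)$ is the Tate module of a group isogenous to $\cG^h$.
Apply Proposition \ref{Fon} to its element $1$, and let $n$ tend to infinity.
\end{proof}

In particular, $p^c\Theta$ acts on $M\otimes\cO$ for every finite $G_F$-stable subgroup $M\subset V/T$.

\begin{lemma}\label{pure}
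Suppose that $\cG$ is local-local and that $p^c\Theta$ acts on $M\otimes\cO$ as $0$ or as $p^c$.
Then $n(M)\le2c+h+\log_pe_F$.
\end{lemma}

\begin{proof}
Write $M=T'/T$, where $T'$ is the Tate module of an isogenous group $\cG'$.
The dual of $M$ is $T^\vee/T'^\vee$, and the projector of the dual group is the transpose of $1-\Theta$.
So it is enough to treat the case where $p^c\Theta$ acts as $0$.
Then $p^c\mathfrak t'=p^c\Theta\mathfrak t'\subset T\otimes\cO$,
and Proposition \ref{Fon} gives $p^{2c}\mathfrak t'\subset\mathfrak t$.

Put $n=n(M)$ and $s=h+\lceil\log_pe_F\rceil$, and suppose that $n\ge2c+s$.
Let $u\colon\cG'\to\cG$ be the isogeny inducing $p^n\colon T'\to T$.
Its tangent map is divisible by $p^s$.
We view $u$ as a homomorphism of formal groups. Since invariant forms generate all differential forms,
every coordinate $\sum_{I\ne0}a_IX^I$ of $u$ has all its partial derivatives divisible by $p^s$.
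Hence $p\mid a_I$ whenever $X^I$ has degree less than $p^s$.

A point $x$ of $\cG'[p]$ has degree less than $p^h$ over $F$, so its coordinates have valuation greater than $p^{-s}$.
Thus every term $a_Ix^I$ has valuation greater than $1$.
A formal group has no non-zero torsion point whose coordinates all have valuation greater than $1$.
Therefore $u$ kills $\cG'[p]$. This means $p^{n-1}T'\subset T$, which contradicts the definition of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key} (1)]
It suffices to bound a finite $G_F$-stable subgroup $M\ne0$ of $N$.
The image $R$ of $\Z_p[G_F]$ in $\End(M)$ is commutative.
Put $c=2v_p(e_F)+5$, and let $\theta\in R\otimes\cO$ be the image of $p^c\Theta$. We have $\theta^2=p^c\theta$.
We shall use Ax's theorem \cite{Ax}: if $F'$ is a $p$-adic field and $z\in\Cp$ satisfies
$v_p(\sigma z-z)\ge m$ for all $\sigma\in G_{F'}$, then $v_p(z-z')\ge m-p/(p-1)^2$ for some $z'\in F'$.
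It implies, for the action on the second factor,
\begin{equation}\label{Ax}
p^2(R\otimes\cO)^{G_{F'}}\subset R\otimes\cO_{F'}.
\end{equation}

{\bf Step 1.} We show $\theta\in R\otimes\cO_k$.
Let $s\in G_k$ and $F_2=F\cdot sF$.
By \cite[Chapter III, \S6]{Se1}, $v_p(\mathfrak D_{F_2})\le2v_p(\mathfrak D_F)<2v_p(e_F)+2$.
So $c-2$ satisfies \eqref{c} for $F_2$.
The conjugate group $\cG^s$ has Tate module $T$, with $\sigma\in G_{F_2}$ acting as $s^{-1}\sigma s$,
and its projector is $(1\otimes s)\Theta$.
By Lemma \ref{alg} for $\cG\times\cG^s$, a single element of $\cO[G_{F_2}]$ induces
$p^{c-2}\Theta$ on the first factor and $(1\otimes s)p^{c-2}\Theta$ on the second.
Now $\sigma$ and $s^{-1}\sigma s$ have the same image in $R$, because $k_\pi/k$ is abelian.
Hence the image of $p^{c-2}\Theta$ in $R\otimes\cO$ is fixed by $s$, and we apply \eqref{Ax}.

{\bf Step 2.} Let $\tilde k$ be the Galois closure of $k/\Q_p$ and $\tilde M=M\otimes\cO_{\tilde k}$.
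Every subquotient of this $\cO_{\tilde k}$-module is generated by $h$ elements.
For $\sigma\in\Gamma_k$ put $\theta_\sigma=(1\otimes\sigma)\theta$ and $\theta'_\sigma=p^c-\theta_\sigma$.
These operators commute, and
$$
\theta_\sigma\theta'_\sigma=0,\qquad\theta_\sigma^2=p^c\theta_\sigma,\qquad\theta_\sigma'^2=p^c\theta'_\sigma.
$$
For $S\subset\Gamma_k$, let $M_S\subset\tilde M$ be the submodule killed by the $\theta'_\sigma$ with $\sigma\in S$
and by the $\theta_\sigma$ with $\sigma\notin S$.
We claim that a submodule $P$ with $b\ge1$ generators, stable under all $\theta_\sigma$, satisfies
\begin{equation}\label{dec}
p^{(2b-1)c}P\subset\sum_SM_S.
\end{equation}
If for every $\sigma$ one of $\theta_\sigma^2P$ and $\theta_\sigma'^2P$ is zero, then $p^cP$ lies in a single $M_S$.
Otherwise choose $\sigma$ for which both are non-zero.
Their direct sum is the image of $\theta_\sigma P+\theta'_\sigma P$ under $(\theta_\sigma,\theta'_\sigma)$,
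so each of them has fewer than $b$ generators.
Their sum contains $p^{2c}P$. Thus \eqref{dec} follows by induction on $b$.

{\bf Step 3.} We show $p^{hc}M_S=0$ for $S\ne\emptyset,\Gamma_k$.
Let $t$ be the size of the orbit of $S$ under $G_{\Q_p}$.
All elements of $\Gamma_k$ lie in equally many members of the orbit, so $d_k$ divides $t\cdot\sharp S$.
Hence $t$ has a prime factor in common with $d_k$, and $t>2g$ by (ii).
Choose distinct members $S_0,\dots,S_h$ of the orbit.
For each $i$ there is a product of $h$ operators $\theta_\sigma$ or $\theta'_\sigma$
which is $p^{hc}$ on $M_{S_i}$ and zero on the other $M_{S_j}$.
Therefore $\bigoplus_{i=0}^hp^{hc}M_{S_i}$ is a subquotient of $\tilde M$, and one of its $h+1$ summands is zero.
Each summand is Galois conjugate to $p^{hc}M_S$, so the latter is zero.

{\bf Step 4.} By Steps 2 and 3, $p^{(3h-1)c}\theta_\sigma$ does not depend on $\sigma$.
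Put $m=(3h-1)c+2$. Then $p^m\theta\in R$ by \eqref{Ax} for $\Q_p$.
Applying a $\Z_p$-linear retraction $\cO_k\to\Z_p$ to $\theta$, we find $r\in R$ with $p^m(\theta-r)=0$.
So $\theta$ acts as $0$ on $(p^c-r)p^mM\otimes\cO$ and as $p^c$ on $rp^mM\otimes\cO$.
The two groups $(p^c-r)p^mM$ and $rp^mM$ are $G_F$-stable, and their sum contains $p^{m+c}M$.
Lemma \ref{pure} gives
$$
n(M)\le(3h+2)c+h+2+\log_pe_F\le16g\,v_p(e_F)+44g+\log_pe_F.\qedhere
$$
\end{proof}

For the second part we recall from \cite{TO} that a local-local group scheme of order $p$ has affine algebra
defined by an equation
\begin{equation}\label{OT}
x^p=ax,\qquad0<v_p(a)<1.
\end{equation}
Cartier duality replaces $v_p(a)$ by $1-v_p(a)$.

\begin{proof}[Proof of Theorem \ref{key} (2)]
We work over the completed maximal unramified extension of $F$.
Its ring of integers is $W[\varpi]$, where $W=W(\overline{\F}_p)$ and $\varpi^{e_F}=p$.
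Decompose $N$ according to the local factors of the image of $\Z_p[I_F]$ in $\End(N)$.
Let $M$ be a summand, $R$ the corresponding local ring, and $b$ the minimal number of generators of the group $M$.
The numbers $b$ add up to at most $2g$. So it suffices to prove that
\begin{equation}\label{alt}
n(M)\le\frac{e_k+1}2,\qquad\text{or}\qquad e_k>1\ \text{ and }\ \ell(M)\le\frac{be_k}2.
\end{equation}
Since $I_F$ acts through $\chi_\pi$, the residue field of $R$ has degree dividing $f_k$.
This degree is at most $b$, so the residue field is $\F_p$ by (ii).

As $e_F<p-1$, Raynaud \cite[3.3.3 and 3.3.6]{Ra} shows that finite flat models are unique,
and that homomorphisms and exact sequences extend to them.
Every finite $R$-module $X$ is a subquotient of a power of $M$, and so has a model $\mathcal X$.
The functor sending $X$ to the module of invariant forms $\omega_{\mathcal X^\vee}$ is exact and $R$-linear.
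It is therefore of the form $X\otimes_R\omega$, with $\omega$ flat over $R$.
Hence $\omega$ is free over $R\otimes W$. By \eqref{OT} for $X=\F_p$, its rank $j$ satisfies $0<j<e_F$.
On the Cartier dual of $M$, the group $I_F$ again acts through $\chi_\pi$,
since $\chi=\Nr_{k/\Q_p}\circ\chi_\pi$ on inertia. Passing to this dual if necessary, we may assume $j\le e_F/2$.

Put $e_1=e_F/e_k$, and take $s\in I_k$ which multiplies $\varpi$ by a primitive $e_1$-th root of unity.
Conjugation by $s$ does not change the character $I_F\to R^\times$.
By uniqueness, the model of $R$ has an $s$-semilinear automorphism commuting with $R$.
Its $e_1$-th power is multiplication by a unit of $R$.
Dividing the induced automorphism of $\omega$ by an $e_1$-th root of this unit in $R\otimes W$
and taking eigenspaces, we obtain
$$
\omega=\bigoplus_{i\in\Z/e_1\Z}\omega_i,\qquad\varpi\omega_i\subset\omega_{i+1},
$$
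with each $\omega_i$ free over $R\otimes W$. Let $j_0$ be the least of their ranks.

Suppose that the ranks are not all equal. Then $j_0<e_k/2$.
Multiplication by $p=\varpi^{e_F}$ on some $\omega_i$ of rank greater than $j_0$ factors through a free module of rank $j_0$.
Taking exterior powers, we get $p^{j_0+1}R=0$. This is the first alternative in \eqref{alt}.

Suppose that the ranks are equal. Then $0<j_0\le e_k/2$.
The determinant $z\in R\otimes W$ of $\varpi^{e_1}$ on $\omega_0$ satisfies $z^{e_k}=p^{j_0}$.
Lift the action of $z$ on $M\otimes W$ to an endomorphism $Z$ of $W^{\oplus b}$.
Then $M\otimes W$ is a quotient of the cokernel of $Z^{e_k}-p^{j_0}$.
The valuation of a non-zero eigenvalue of $Z$ has denominator at most $b$, so it differs from $j_0/e_k$ by (ii).
Thus $\ell(M)\le v_p\det(Z^{e_k}-p^{j_0})\le bj_0$. This is the second alternative.
\end{proof}

\section{Proof of the upper bounds}

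On the way to Theorem \ref{MT} we prove a bound which needs no condition on $p$ and $d$.

\begin{theorem}\label{MT:all}
Assume {\rm (i)}, {\rm (ii)} and {\rm (F)}, and put $\Delta:=20g\log_pe_{Kk}+160g^2$.
Then $f_L$ divides $d/e_k$, and
$$
n(A(L)[p^\infty])\le\varphi(\mu)gf_L+\Delta,\qquad
\ell(A(L)[p^\infty])\le(1+\varphi(\mu))gf_L+2g\Delta.
$$
\end{theorem}

Throughout this section we assume (i), (ii) and (F), and we replace $K$ by $Kk$.
We put $e=e_K$, $f=f_K$, $\kappa=\varphi(\mu)$ and $M=A(L)[p^\infty]$.
As $k_\pi/k$ is Galois and totally ramified, $f_L/f_k$ divides $[L:k_\pi]$, which divides $[K:k]$.
This proves $f_L\mid d/e_k$. In particular $f_L/f$ divides $e$.
By (i) and local class field theory,
$$
\xi:=\chi\cdot(\Nr_{k/\Q_p}\circ\chi_\pi)^{-1}
$$
is an unramified character of $G_k$ of order $\mu$. We have $\chi=\xi$ on $G_L$.

\subsection{A bound for all $p$ and $d$}

We collect the facts on semi-stable reduction that we need;
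see \cite{Gr}, \cite[Chapters II and III]{FC} and \cite[\S2]{ST}.

Let $I'\subset I_K$ be the open subgroup of elements acting unipotently on $V_l(A)$, for a prime $l\ne p$.
Put $J=I_K/I'$, and choose a finite Galois extension $K'/K$ with $I_{K'}=I'$.
Then $A$ is semi-stable over $K'$. We put $e'=e_{K'}=e\cdot\sharp J$ and $\nu=v_p(e')$.
The group $J$ has a faithful representation of degree $2g$ with rational character.
By the Minkowski-Schur bound \cite{Se2}, a finite group with such a representation of degree $r$
has order of $p$-adic valuation at most $\sum_{i\ge0}\lfloor r/(p^i(p-1))\rfloor\le2r$.
Moreover, every element of $J$ has order at most $9^g$, since $m\le3^{\varphi(m)}$ for all $m$,
and $J$ is an extension of a cyclic group by a $p$-group. Hence
\begin{equation}\label{J}
v_p(\sharp J)\le4g,\quad\log_p\sharp J\le8g,\quad
\text{and, if $p>2g+1$, then $p\nmid\sharp J$ and $\sharp J\le9^g$.}
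\end{equation}

Over $K'$, the variety $A$ is uniformized as $\tilde A/Y$. Here $Y$ is a lattice,
and $\tilde A$ is an extension of an abelian scheme by a torus over $\cO_{K'}$.
Let $B$ be the geometric special fiber of this abelian scheme.
The multiplicative and the connected part of $\tilde A[p^\infty]$ give $G_K$-stable subgroups
$D^+\subset D^c\subset A[p^\infty]$. We put
$$
D^0=D^c/D^+,\qquad D^-=A[p^\infty]/D^c,\qquad N^*=(D^*)^{G_L}\quad(*=+,0,-).
$$
The group $I'$ acts on $D^+$ by $\chi$ and trivially on $D^-$.
The module $D^0$ comes from a local-local $p$-divisible group over $\cO_{K'}$,
whose special fiber is the local-local part of $B[p^\infty]$.
Theorem \ref{key} (1) for $F=K'$, together with \eqref{J}, gives
\begin{equation}\label{err}
n(N^0)+31g^2+2\nu+2\le(16g+3)\log_pe+95g^2+60g+2\le\Delta.
\end{equation}

Put $U^-=V_p(B)$, the Tate module of $B(\overline{\F}_p)$ tensored with $\Q_p$,
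and $U^+=\Hom(U^-,\Q_p)\otimes\xi$. These have dimension at most $g$, and $I_K$ acts on them through $J$.
A polarization of $A$ shows that the $G_L$-module $D^\pm$ has a two-step filtration with the following graded pieces.
One is $X^\pm=U^\pm/\Lambda^\pm$ for a $G_K$-stable lattice $\Lambda^\pm$.
The other is $Z^\pm$, where $Z^+$ is the $p$-power torsion of the torus and $Z^-=Y\otimes_\Z\Q_p/\Z_p$.
The polarization also makes $Y$ isogenous to the character group of the torus.
So (F) implies that neither $Y$ nor the cocharacter group has non-zero invariants under $G_{L(\mu_{p^\infty})}$.
Thus $(Z^\pm)^{G_L}$ is killed by the order of a finite subgroup of $GL_g(\Z)$, and
\begin{equation}\label{toric}
\ell((Z^\pm)^{G_L})\le2g^2,\qquad(Z^\pm)^{G_L}=0\ \text{ if $p>g+1$ or $\dim B=g$.}
\end{equation}

We say that $w\in G_K$ has {\it degree} $t$ if it acts on $\overline{\F}_p$ as $x\mapsto x^{p^t}$, with $t\ge0$ an integer.
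Such an element acts on $B(\overline{\F}_p)$ through an endomorphism of $B$.
Some power of this endomorphism is a power of the Frobenius, so its eigenvalues have absolute value $p^{t/2}$.
For $t\ge1$ put
$$
\vartheta(t)=\left\lfloor\frac{24g}{p^{t/2}\log p}\right\rfloor\le25g.
$$
The next two lemmas refine the use of the Weil bound in \cite[Section 3]{Oz2}.

\begin{lemma}\label{Weil}
Let $w$ have degree $t\ge1$, let $B'\subset B$ be an abelian subvariety stable under $w$,
and let $\zeta\in\Z_p$ be a root of unity of order $m$. Then
$$
v_p\det(w-\zeta\mid V_p(B'))\le\varphi(m)\,t\dim B'+\vartheta(t).
$$
\end{lemma}

\begin{proof}
Let $\Phi_m$ be the cyclotomic polynomial, and let $\lambda$ run over the $2\dim B'$ eigenvalues of $w$ on $B'$.
The determinant divides the non-zero integer $\prod_\lambda\Phi_m(\lambda)$ in $\Z_p$.
With $y=p^{-t/2}$, the M\"obius product formula for $\Phi_m$ gives
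$$
|\Phi_m(\lambda)|\le|\lambda|^{\varphi(m)}\prod_{j\ge1}(1-y^j)^{-1}
\le p^{\varphi(m)t/2}\exp\frac y{(1-y)^2}\le p^{\varphi(m)t/2}\exp(12y).
$$
Taking the product over $\lambda$ proves the lemma.
\end{proof}

For $K\subset F\subset L$, let $B_F$ be the largest abelian subvariety of $B$ on which $I_F$ acts trivially.
Put $\kappa^+=\kappa$ and $\kappa^-=1$.

\begin{lemma}\label{inv}
{\rm (1)} If $w\in G_F$ has degree $f_F$, then
$v_p\det(w-1\mid(U^\pm)^{I_F})\le\kappa^\pm f_F\dim B_F+\vartheta(f_F)$.

\noindent
{\rm (2)} We have
$\ell((X^\pm)^{G_L})\le\kappa^\pm gf_L+\vartheta(f_L)+g\,v_p(\sharp J)\le\kappa^\pm gf_L+29g^2$.
\end{lemma}

\begin{proof}
Up to a unit, the determinant in (1) is that of $w-\xi(w)$ or $w-1$ on $V_p(B_F)$, according to the sign.
So Lemma \ref{Weil} applies.
The image of $(U^\pm)^{I_L}$ in $(X^\pm)^{I_L}$ has cokernel killed by $\sharp J$, with at most $g$ generators.
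The length of the $G_L$-invariants of this image is the valuation in (1) for $F=L$. This gives (2).
\end{proof}

We now put the three pieces together. A splitting similar to the one used for (2) below is central to \cite{OY2}.

\begin{lemma}\label{glue}
Suppose that $\gamma\in I_K$ acts on $D^\pm$ as a scalar $c^\pm$, with $c^+\ne c^-$. Put
$$
n_\gamma=\max\{n(N^+),n(N^-)\}+v_p(c^+-c^-).
$$
{\rm (1)} We have $n(M)\le n(N^0)+n_\gamma$.

\noindent
{\rm (2)} If $e'\le p-1$, then $n(M)\le\max\{n(N^0),n_\gamma\}$.
\end{lemma}

\begin{proof}
(1) For $x\in M$, both $(\gamma-c^-)x$ and $p^{n(N^-)}x$ lie in $M\cap D^c$.
Multiplication by $p^{n(N^0)}$ sends this group into $N^+$.
Hence $p^{n(N^0)+\max\{n(N^+),n(N^-)\}}x$ is killed by $\gamma-c^-$ and by $\gamma-c^+$, and so by $c^+-c^-$.

(2) A non-zero solution of \eqref{OT} has valuation strictly between $0$ and $1/(p-1)\le1/e'$.
So the $I'$-module $D^0[p]$ has no Jordan-H\"older factor $\F_p$, and by duality none isomorphic to $\F_p(1)$.
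As $G_K$ acts on $M$ through an abelian group, there is a $G_K$-stable decomposition $M=M_1\oplus M_2$
in which all $I'$-factors of $M_1$, and none of $M_2$, are $\F_p$ or $\F_p(1)$.
Then $M_2$ embeds in $N^0$, while $M_1\cap D^c\subset N^+$.
The argument of (1) now gives $n(M_1)\le n_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:all}]
By Lemma \ref{inv} and \eqref{toric}, $\ell(N^\pm)\le\kappa^\pm gf_L+31g^2$.
The index of $\chi(I')$ in $\Z_p^\times$ divides $e'$.
So there is $\gamma\in I'$ with $\chi(\gamma)=(1+p^2)^{e'}$, and Lemma \ref{glue} (1) gives
\begin{equation}\label{sum}
n(M)\le n(N^0)+\max\{n(N^+),n(N^-)\}+\nu+2.
\end{equation}
We also have $\ell(M)\le\ell(N^+)+\ell(N^-)+2g\,n(N^0)$. Both bounds now follow from \eqref{err}.
\end{proof}

\subsection{The exponent}

We note two consequences of \eqref{large}. By \eqref{J},
\begin{equation}\label{bigp}
p>9^{g+1}d\ \Longrightarrow\ p>2g+1,\quad e'<p-1,\quad\vartheta(t)=0\ \text{ for all }t\ge1.
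\end{equation}
Since $40g^2\log_2d+320g^3\le d$ for $d\ge700g^3$,
\begin{equation}\label{bigd}
d\ge700g^3\ \Longrightarrow\ 2g\Delta\le d,\quad\vartheta(d)=0.
\end{equation}
The following proposition says that $N^\pm$ can have nearly maximal exponent only in a very special situation.

\begin{proposition}\label{gap}
Suppose that $\max\{n(N^+),n(N^-)\}>\kappa(g-\frac12)d+31g^2+\nu$.
Then $\dim B=g$ and $f_L=d$. Furthermore:
\begin{itemize}
\item[{\rm (a)}] If $p$ is odd, then $e'$ divides $p-1$.
If $e'=p-1$, some element of $I_K$ acts on $B$ as $-1$.
\item[{\rm (b)}] If $p=2$, then $e=1$, and the twist of $A$ by some character
$\Gal(L/K)\to\{\pm1\}$ has good reduction over $K$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose the sign giving the maximum, drop it from the notation, and put $P=X^{G_L}$.
The group $G_K$ acts on $P$ through the abelian group $Q=G_K/I'G_L$.
The order of $Q$ divides $\sharp J\cdot f_L/f$, and hence $e'$.
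So $p^\nu\epsilon\in\Z_p[Q]$ for each primitive idempotent $\epsilon$ of $\Q_p[Q]$,
and the modules $(p^\nu\epsilon)P$ generate a group containing $p^\nu P$.
By \eqref{toric}, one of them, say $P'$, satisfies
\begin{equation}\label{P'}
n(P')>\kappa(g-\tfrac12)d+29g^2.
\end{equation}
It is a module over the discrete valuation ring $\Z_p[Q]\epsilon$.
If this ring had rank at least $2$ over $\Z_p$, we would have $n(P')\le\frac12\ell(P)+1$,
contrary to \eqref{P'} and Lemma \ref{inv} (2).
So $Q$ acts on $P'$ by a character $\eta\colon Q\to\Z_p^\times$.

Let $\tau$ be the character of $J$ induced by $\eta$, and $m_0$ its order.
The order of $\eta$ is $m_0m_1$, where $m_1$ is the residue degree of the extension of $K$ cut out by $\eta$.
We have $fm_1\mid f_L\mid d$.
Let $B_\tau\subset B$ be the isotypic abelian subvariety for the factor $\Q(\tau)$ of $\Q[J]$.
It is stable under all elements of non-negative degree, because $\tau$ is invariant under conjugation by $G_K$.

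Applying $\sum_{\gamma\in J}\tau(\gamma)^{-1}\gamma$, we see that $\sharp J\cdot P'$
lies in the image of the $\tau$-eigenspace $U_\tau$ of $U$.
If $w$ has degree $t\ge1$ and $\eta(w)=\pm1$, then $\sharp J\cdot P'$ is killed by $\det(w-\eta(w)\mid U_\tau)$.
This determinant divides $\det(w-\zeta\mid V_p(B_\tau))$, where $\zeta$ is $\eta(w)$ or $\eta(w)\xi(w)$.
The order $m$ of $\zeta$ has $\varphi(m)\le\kappa$.
Thus $n(P')\le\kappa t\dim B_\tau+29g$ by Lemma \ref{Weil} and \eqref{J}. By \eqref{P'} we conclude that
\begin{equation}\label{t}
t\dim B_\tau>(g-\tfrac12)d.
\end{equation}

The kernel of $\eta$ contains an element of degree $fm_1$, which is a divisor of $d$.
So \eqref{t} forces $\dim B_\tau=g$ and $fm_1=d$. Hence $B=B_\tau$, $f_L=d$ and $m_1=e$.
Next, it is impossible that $m_0$ is odd and $m_1$ is even.
Indeed, an element of degree $fm_1/2$ could then be multiplied by an element of $I_K$ so that $\eta(w)=\pm1$,
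and this would contradict \eqref{t}.

Since $\dim B=g$, the variety $A$ has potential good reduction, and $J$ acts faithfully on $B$.
It acts through $\Q(\tau)$. So $\tau$ is injective, and an element of order $2$ acts as $-1$.
In particular $e'=m_0m_1$ is the order of $\eta$.
If $p$ is odd, this order divides $p-1$. If it equals $p-1$, then $m_0$ is even by the preceding paragraph. This proves (a).
If $p=2$, then $m_0m_1\le2$, so $e=m_1=1$ by the same paragraph.
The group $I_K$ acts on $V_l(A)$ by the scalar character $\eta$, and (b) follows from the N\'eron-Ogg-Shafarevich criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT} (1)]
{\bf Step 1.} Suppose $p>9^{g+1}d$.
By \eqref{bigp}, \eqref{toric} and Lemma \ref{inv}, we have $n(N^\pm)\le\kappa gd$.
Theorem \ref{key} (2) gives $n(N^0)\le gd$.
Since $e'<p-1$, there is $\gamma\in I'$ with $\chi(\gamma)\not\equiv1\bmod p$.
Lemma \ref{glue} (2) gives $n(M)\le\kappa gd$.

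{\bf Step 2.} Suppose $d\ge700g^3$.
If the hypothesis of Proposition \ref{gap} fails, then \eqref{sum}, \eqref{err} and \eqref{bigd} give
$$
n(M)\le\kappa(g-\tfrac12)d+\Delta\le\kappa gd.
$$
So we may assume its conclusion. If $p=2$, we replace $A$ by the twist in (b). This does not change the group $M$.
In all cases we now have $e'\le p-1$, $\dim B=g$ and $f_L=d$.
Hence $p\nmid\sharp J$ and $\vartheta(f_L)=0$, and Lemma \ref{inv} with \eqref{toric} gives $n(N^\pm)\le\kappa gd$.
Also $n(N^0)\le\Delta\le gd$.
By Lemma \ref{glue} (2), it remains to find $\gamma$ with $v_p(c^+-c^-)=v_p(2)$.

If $p=2$, take $\gamma\in I'=I_K$ with $\chi(\gamma)=-1$. If $e'<p-1$, choose $\gamma$ as in Step 1.
If $p$ is odd and $e'=p-1$, take $\gamma\in I_K$ acting on $B$ as $-1$. Then $c^-=-1$ and $c^+=-\chi(\gamma)$.
Here $I'$ is the inertia group of $\Q_p(\mu_p)$, by uniqueness of tame extensions of $\Q_p^{\rm ur}$.
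As $\gamma\notin I'$, we have $\chi(\gamma)\not\equiv1\bmod p$.
\end{proof}

\subsection{The order}

We now assume $p>2g+1$. Thus $p\nmid\sharp J$ and $(Z^\pm)^{G_L}=0$.
Let $K_1$ be the largest subextension of $L/K$ whose Galois group is killed by $p-1$.
Since $\Gal(L/K)\subset\cO_k^\times$, the degree $[K_1:K]$ divides $p-1$,
and every simple $\F_p[\Gal(L/K)]$-module has dimension dividing $f_k$.
By (ii), all Jordan-H\"older factors of the $G_K$-modules $N^0$ and $(X^\pm)^{G_L}$ have order $p$.
So $G_{K_1}$ acts trivially on these factors.
We put $f_1=f_{K_1}$ and $g_1=\dim B_{K_1}$. Note that $f_1$ divides $d/e_k$.

\begin{lemma}\label{ord1}
We have $\ell(N^\pm)\le\kappa^\pm g_1f_1+\vartheta(f_1)+g\nu$.
\end{lemma}

\begin{proof}
The group $G_{K_1}$ acts on $(X^\pm)^{G_L}$ through a $p$-group.
As $p\nmid\sharp J$, its inertia subgroup acts trivially, and $(X^\pm)^{G_L}$ lies in the image of $(U^\pm)^{I_{K_1}}$.
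Let $w\in G_{K_1}$ have degree $f_1$. Since $f_L/f_1$ divides $e$, the element $w^{p^\nu}$ acts trivially on $(X^\pm)^{G_L}$.
Hence $\ell(N^\pm)\le v_p\det(w^{p^\nu}-1\mid(U^\pm)^{I_{K_1}})$.
An eigenvalue $\lambda$ of $w$ has degree at most $g<p-1$ over $\Q_p$.
So $v_p(\lambda-1)$ is zero or greater than $1/(p-1)$, and therefore $v_p(\lambda^{p^\nu}-1)\le v_p(\lambda-1)+\nu$.
We conclude by Lemma \ref{inv} (1).
\end{proof}

\begin{lemma}\label{ord2}
If $f_1=d$, then $\nu=0$ and $\ell(N^0[p])\le2(g-g_1)$.
\end{lemma}

\begin{proof}
The residue degree of $K_1/K$ is $e$. So $e$ and $e_{K_1}=[K_1:K]$ divide $p-1$, and $e'$ is prime to $p$.
Take schematic closures over $\cO_{K'}$ of a Jordan-H\"older filtration of the $G_K$-module $N^0[p]$.
Each graded piece $\mathcal H$ is of the form \eqref{OT}, and carries a semilinear action of $\Gal(K'/K)$.
Let $z$ be the coordinate of a non-zero point of $\mathcal H$.
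This point is fixed by $I_{K_1}$. Hence $I_{K_1}$ acts on the cotangent line of the special fiber of $\mathcal H$
by the reduction of $\gamma\mapsto\gamma(z)/z$.

This tame character is trivial only if $v_p(z)\in e_{K_1}^{-1}\Z[1/p]$.
That would imply $v_p(a)=(p-1)v_p(z)\in\Z[1/p]$, which is impossible because $0<v_p(a)<1$ and $e'v_p(a)\in\Z$.
Thus each $\mathcal H$ contributes a non-trivial character of $I_{K_1}$ to the Dieudonn\'e module of $B[p]$.
That module has dimension at most $2g$. Since $p\nmid\sharp J$, it contains the trivial character exactly $2g_1$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT} (2)]
By Lemma \ref{ord1},
$\ell(M)\le(1+\kappa)g_1f_1+2\vartheta(f_1)+2g\nu+\ell(N^0)$.
So it suffices to prove
\begin{equation}\label{goal}
2\vartheta(f_1)+2g\nu+\ell(N^0)\le2(gd-g_1f_1).
\end{equation}
Suppose $d\ge700g^3$. By \eqref{err} and \eqref{bigd}, the left side is at most $2g\Delta\le d$.
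The right side is at least $d$ unless $g_1=g$ and $f_1=d$.
In that case the left side is zero by Lemma \ref{ord2} and \eqref{bigd}.

Suppose $p>9^{g+1}d$. By \eqref{bigp}, the left side is $\ell(N^0)$, and Theorem \ref{key} (2) applies.
If $e_k>1$, then $e_k\ge3$ by (ii), and
$$
\ell(N^0)\le g(e_k+1)\le2g(e_k-1)\le2g(d-f_1).
$$
If $e_k=1$, then $N^0=N^0[p]$ has length at most $2g$.
This gives \eqref{goal} when $f_1<d$, and Lemma \ref{ord2} gives it when $f_1=d$.
\end{proof}

\begin{remark}
As in \cite[Theorem 3.1]{Oz2}, condition (i) can be weakened to a congruence if $A$ has potential good reduction.
It is enough that $v_p(q_k^{-1}\Nr_{k/\Q_p}(\pi)-\zeta)>\kappa gf_L+29g^2$ for a root of unity $\zeta\in\Z_p$ of order $\mu$.
Indeed, define $\xi$ with $\zeta$ in place of $q_k^{-1}\Nr_{k/\Q_p}(\pi)$.
Then $D^+[p^m]\simeq X^+[p^m]$ as $G_L$-modules for $m=\kappa gf_L+29g^2+1$.
By Lemma \ref{inv} (2) we still have $N^+\simeq(X^+)^{G_L}$, and the rest of the proof is unchanged.
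\end{remark}

\section{Abelian varieties with large torsion}

We prove Theorem \ref{MT:sharp}. Here $K\supset k$ is unramified over $\Q_p$, so $L/K$ is totally ramified.
Put $q=p^d$, and let $\zeta\in\Z_p^\times$ be the value of $\xi$ on the Frobenius of $K$.
We call a monic polynomial $h\in\Z[x]$ of degree $g$ {\it admissible} if $p\nmid h(0)$
and $h$ has $g$ distinct roots in the interval $(-2\sqrt q,2\sqrt q)$.
General constructions of ordinary abelian varieties with a prescribed number or group of points
are given in \cite{BCLPS} and \cite{MS}. We construct directly the ones we need.

\begin{lemma}\label{can}
Let $h$ be admissible. There is a $g$-dimensional ordinary abelian variety $B$ over $\F_q$,
with a polarization of degree prime to $p$, whose canonical lift $A$ satisfies
$$
A(L)[p^\infty]\simeq\Z_p/h(1+q)\Z_p\ \oplus\ \Z_p/h(\zeta+q\zeta^{-1})\Z_p.
$$
The first summand is $K$-rational and reduces isomorphically onto $B(\F_q)[p^\infty]$.
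If $h$ is irreducible, then $A$ has complex multiplication.
\end{lemma}

\begin{proof}
The polynomial $P(x)=x^gh(x+q/x)$ is a squarefree ordinary Weil polynomial.
By Honda-Tate theory \cite[Theorem 3.3]{Ho}, it is the characteristic polynomial of the Frobenius $w$
of an ordinary abelian variety. Choose a polarization on it.
Replace the \'etale part of its $p$-divisible group by an isogenous one whose Tate module $T$ is cyclic over $\Z_p[w]$,
and replace the multiplicative part by the dual of this with respect to the polarization.
This defines an isogenous variety $B$, on which the polarization has degree prime to $p$.

For the canonical lift we have $A[p^\infty]=(T\otimes\Q_p/\Z_p)\oplus\Hom(T,\mu_{p^\infty})$.
The $G_L$-invariants of the summands are isomorphic to $T/(w-1)T$ and $T/(w-\zeta)T$.
For a unit $u$ we have $T/(w-u)T\simeq\Z_p/P(u)\Z_p$, which gives the formula.
Finally, $w$ lifts to $A$, and $\Q(w)$ is a field of degree $2g$ if $h$ is irreducible.
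\end{proof}

For $g\ge2$, fix distinct real numbers $z_1,\dots,z_g$ with $\sum z_i=0$ and $\sum z_i^2=4$. Then $|z_i|<2$, and
$$
h_\infty(z):=\prod_i(z-z_i)=z^g-\sum_{i=0}^{g-2}\rho_iz^i,\qquad\rho_{g-2}=2.
$$
The condition on the roots of $h$ holds as soon as $q^{-g/2}h(\sqrt q\,z)$ is close enough to $h_\infty$.

\begin{proof}[Proof of Theorem \ref{MT:sharp} (1) and (2)]
For $g=1$, the polynomial $h=x-1$ is admissible and $h(1+q)=q$.
If $\mu=1$, then $\zeta=1$, and the powers of the resulting elliptic curve prove (2) in every dimension.

For $g\ge2$, choose $r(y)=\sum_{i=0}^{g-2}r_iy^i$ with even integer coefficients such that
$$
r_{g-2}=2,\quad|r_i-\rho_iq^{(g-2-i)/2}|\le8,\quad r_0\equiv2\bmod4,\quad r(-1)\not\equiv(-1)^g\bmod p.
$$
The last condition is automatic if $g=2$ or $p=2$. Otherwise we achieve it by adding $4$ to $r_0$ if necessary. Define $h$ by
$$
h(1+y)=y^g+(y-q)r(y).
$$
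Then $h(1+q)=q^g$ and $p\nmid h(0)$. The coefficients of $q^{-g/2}h(\sqrt q\,z)-h_\infty(z)$ are $O(q^{-1/2})$,
with a constant depending only on $g$. So $h$ is admissible for large $q$.
If $p$ is odd, $h(1+y)$ is an Eisenstein polynomial at $2$. Thus Lemma \ref{can} proves (1) for odd $p$.

Let $p=2$ and $n=gd$. Take $B$ and $T$ as in Lemma \ref{can}, and a point $\bar P\in B(\F_q)$ of order $2^n$.
Let $\mathcal S$ be the formal scheme over $\cO_K$ which classifies deformations of the polarized variety $B$
together with a section $P$ lifting $\bar P$.
By rigidity of groups of multiplicative type, the formal group of any deformation is canonically
the base change of the formal group $\hat A$ of the canonical lift.
So $P\mapsto2^nP$ defines a morphism $\mathcal S\to\hat A$.

Choose a basis of $T$ whose first vector gives $\bar P$ modulo $2^n$.
Over $W(\overline{\F}_2)$, Serre-Tate theory \cite[Theorem 2.1]{Ka} provides multiplicative coordinates on $\mathcal S$,
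namely $t_{ij}=t_{ji}$ for the deformation and $y_j$ for the section.
In these coordinates the morphism is $(t,y)\mapsto(t_{1j}y_j^{2^n})_j$.
It is therefore formally smooth, and hence surjective on $\cO_K$-points.
The group $\hat A(\cO_K)[2]=\Hom(T/(w-1)T,\mu_2)$ is not zero.
A preimage of a point of order $2$ gives a polarized, hence algebraizable, deformation
with a $K$-rational point of order $2^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:sharp} (3)]
Now $p$ is odd and $\zeta$ has order $\mu$.
Put $\kappa=\varphi(\mu)$, $n=\kappa(g-2\kappa)d$ and $\lambda=\zeta+q\zeta^{-1}$.
Implied constants depend on $p$ and $g$ only, and an estimate for an algebraic number refers to all its complex conjugates.

Choose a monic $h_0\in\Z[x]$ whose coefficients are within $O(1)$ of those of $q^{g/2}h_\infty(x/\sqrt q)$,
with $h_0\equiv x^g+2\bmod4$ and $h_0\equiv(x-\zeta)^g\bmod p$. Then $h_0(\lambda)\in p\Z_p$.
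We claim that every class in $\Z_p/p^n\Z_p$ has a representative
\begin{equation}\label{digits}
\sum_{i<g}c_i\lambda^i,\qquad c_i\in\Z,\quad c_i=O(q^{(g-i-1)/2}).
\end{equation}
Granting this, we can choose $h=h_0+4p\sum c_ix^i$ with $h(\lambda)\in p^n\Z_p$.
This $h$ is Eisenstein at $2$, and it is admissible for large $d$. So Lemma \ref{can} finishes the proof.

To prove the claim, let $\mathfrak p$ be the prime of $\Z[\zeta]$ induced by $\Z_p$, so that $\Z[\zeta]/\mathfrak p^n=\Z/p^n\Z$.
By Minkowski's theorem, $\mathfrak p^n$ contains a non-zero element of size $O(p^{n/\kappa})=O(q^{g-2\kappa})$.
Reducing modulo this element, we see that every class has a representative of that size in $\Z[\zeta]$.
The $\kappa$ conjugates of $\lambda$ are distinct modulo $\mathfrak p$.
So the minimal polynomial $m(x)$ of $\lambda$ has degree $\kappa$, and $m'(\lambda)$ is prime to $\mathfrak p$.
Moreover $m'(\lambda)=O(q^{\kappa-1})$ and $m'(\lambda)\Z[\zeta]\subset\Z[\lambda]$.
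Hence every class has a representative $u_0\in\Z[\lambda]$ with $u_0=O(q^{g-\kappa-1})$.

Put $t=g-2\kappa-1\ge0$. For $0\le i<t$, write successively
$$
u_i=c_i+\lambda u_{i+1},\qquad u_{i+1}\in\Z[\lambda],\quad c_i\in\Z,\quad|c_i|\le|m(0)|=O(q^\kappa).
$$
All conjugates of $\lambda$ have absolute value at least $q-1$, so $u_i=O(q^{g-\kappa-1-i})$ for $i\le t$.
In particular $u_t=O(q^\kappa)$. Write $u_t=\sum_{j<\kappa}c_{t+j}\lambda^j$ with integers $c_{t+j}$.
The conjugates of $\lambda/q$ tend to distinct roots of unity as $d$ grows.
Inverting their Vandermonde matrix gives $c_{t+j}=O(q^{\kappa-j})$.
Thus $u_0=\sum c_i\lambda^i$ satisfies \eqref{digits}.
\end{proof}

\end{document}
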